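# Sharp solvability thresholds and the exact price of decentralization in LQ mean field social optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Yang characterized asymptotic solvability of an indefinite linear quadratic social optimization problem with $N$ agents, and gave a decentralized control with total loss $O(1)$. We strengthen both results. Asymptotic solvability can be certified at a single $N$, and it gives solvability beyond an explicit threshold of optimal order. The loss of their control is $\kappa+O(1/N)$ with $\kappa$ explicit. We then optimize over nonlinear, asymmetric, history-dependent strategies that use the same information. If the noise masks the coupling, no such strategy improves on their control by more than $O(1/N)$, that is, $O(1/N^2)$ per agent. For generic coefficients in their model, the loss can instead be made arbitrarily small.

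## 1. The model and previous results

There are $N\ge2$ agents, with states $X_i\in\mathbb R^n$ and controls $u_i\in\mathbb R^m$. A superscript $(N)$ denotes the average over agents. The dynamics are

$$dX_i=(AX_i+Bu_i+GX^{(N)})dt+\sigma(u_i)dW_i+(B_0u^{(N)}+D_0)dW_0,$$

where $\sigma(u)=[B_1u+D_1,\dots,B_du+D_d]$. Write $\sigma_0(u)=\sigma(u)-\sigma(0)$.

The Brownian motions $W_i\in\mathbb R^d$, the Brownian motion $W_0\in\mathbb R$ and the initial states are all independent. We assume $\mathbb EX_i(0)=\mu$ and $\sup_i\mathbb E|X_i(0)|^2<\infty$. Centralized controls are square integrable and progressively measurable for the filtration generated by all these variables.

Write $|x|_K^2=x^TKx$ and $\langle f,g\rangle_K=\mathbb E\int_0^Tf^TKg\,dt$. Put $\|f\|_K^2=\langle f,f\rangle_K$ and $\|f\|=\|f\|_I$. For an $N$-tuple, $\|u\|^2=\sum_i\|u_i\|^2$. The social cost is

$$J_N(u)=\sum_i\Big(\|X_i-\Gamma X^{(N)}\|_Q^2+\|u_i\|_R^2+\mathbb E|X_i(T)-\Gamma_fX^{(N)}(T)|_{Q_f}^2\Big),$$

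and $J_N^*$ is its centralized infimum. The symmetric matrices $Q,R,Q_f$ may be indefinite. The case $d=1$ is the model of Huang and Yang [1].

Set $\hat A=A+G$, $\hat Q=(I-\Gamma)^TQ(I-\Gamma)$ and $\hat Q_f=(I-\Gamma_f)^TQ_f(I-\Gamma_f)$. For $0\le\varepsilon\le1/2$ consider

$$
\begin{aligned}
-\dot P&=A^TP+PA+Q-PBR_1^{-1}B^TP,& P(T)&=Q_f,\\
-\dot\Pi&=\hat A^T\Pi+\Pi\hat A+\hat Q-\Pi BR_2^{-1}B^T\Pi,&\Pi(T)&=\hat Q_f,
\end{aligned}\tag{$\mathrm R_\varepsilon$}
$$

where

$$M=(1-\varepsilon)P+\varepsilon\Pi,\qquad R_1=R+\sum_{k=1}^dB_k^TMB_k,\qquad R_2=R_1+B_0^T\Pi B_0 .$$

We call a Riccati equation *solvable* if it has a solution on $[0,T]$ along which the effective control weights, here $R_1$ and $R_2$, are positive definite.

Let $E$ be the $N\times N$ matrix with all entries $1/N$. By uniqueness and permutation symmetry, a solution of the $N$-agent Riccati equation has the form $(I-E)\otimes P+E\otimes\Pi$ (see [1, Lemma 3.1]). With $\varepsilon=1/N$, its diagonal blocks equal $M$, and its effective control weight is $(I-E)\otimes R_1+E\otimes R_2$. Substitution shows that the $N$-agent equation is equivalent to $(\mathrm R_{1/N})$.

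In these variables, *asymptotic solvability* [1, Definition 3.1] means that $(\mathrm R_{1/N})$ is solvable for all large $N$, with $P,\Pi$ uniformly bounded and $R_1,R_2$ uniformly positive definite.

**Previous results.** The two main theorems of [1] are these.

* **[1, Theorem 3.1].** Asymptotic solvability holds if and only if $(\mathrm R_0)$ is solvable.
* **[1, Theorem 5.1].** In that case, the decentralized control $u^{\rm d}$ recalled below satisfies $J_N(u^{\rm d})-J_N^*=O(1)$.

For definite weights, the earlier loss bounds were $O(\sqrt N)$ [2] and, in discrete time, $O(1)$ [3]. Jackson and Lacker [4] give upper bounds on the loss in nonlinear problems. Bayraktar and Jian [5] prove convergence to the mean field limit uniformly in the horizon.

Wang, Zhang, Fu and Liang [6] find the exact finite-$N$ optimum when each agent observes its own *noise*, for definite weights and no common noise. Indefinite discrete-time versions are discussed in [7].

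When agents observe their own *states* and the dynamics are coupled, they can signal to one another. Mean field limits of such teams are studied in [8], and weakly coupled two-agent teams in [9]. I know of no earlier result identifying the order-one term of the optimal social cost under this information structure.

## 2. New results

### Solvability

Let $q_N(w)$ be the cost of $w$ when the initial states and $D_0,\dots,D_d$ are set to zero. Define

$$\rho_N=\inf_{\|w\|=1}q_N(w),\qquad 
\rho_\infty=\sup\{\lambda:(\mathrm R_0)\text{ is solvable with }R-\lambda I\text{ in place of }R\}.$$

By Lemma 1 below, $(\mathrm R_{1/N})$ is solvable exactly when $\rho_N>0$. Using operator norms, put

$$K=\max\{(T|Q|+|Q_f|)e^{2T|A|},\ (T|\hat Q|+|\hat Q_f|)e^{2T|\hat A|}\},$$

$$b_0=\sqrt T|B|+|B_0|,\qquad b_1=\Big|\sum_{k=1}^dB_k^TB_k\Big|^{1/2},\qquad c=2Kb_1(b_0+b_1).$$

**Theorem 1.** For all coefficients and every $N\ge2$,

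$$-\frac{2c}{\sqrt N}\le\rho_N-\rho_\infty\le\frac cN. \tag{1}$$

Both exponents are sharp, already for $d=1$. Moreover:

(a) Asymptotic solvability is equivalent to $\rho_\infty>0$. It is also equivalent to solvability, for **one** $N\ge2$, of the $N$-agent Riccati equation with $R$ replaced by $R-(c/N)I$.

(b) If $\rho_\infty>0$, the $N$-agent Riccati equation is solvable whenever $N>4c^2/\rho_\infty^2$.

(c) If $\rho_\infty<0$, then $J_N^*=-\infty$ whenever $N>c/|\rho_\infty|$.

### The exact loss

For a solution of $(\mathrm R_\varepsilon)$ define $\Theta=R_1^{-1}B^TP$, $\Xi=R_2^{-1}B^T\Pi$, and

$$\theta=R_2^{-1}\Big(B^TS+\sum_{k=1}^dB_k^TMD_k+B_0^T\Pi D_0\Big),\qquad \dot S=\Pi B\theta-\hat A^TS,\quad S(T)=0.$$

Outside Section 3, these symbols and $R_1,R_2$ refer to $\varepsilon=0$, and an added subscript $N$ refers to $\varepsilon=1/N$.

Suppose $\rho_\infty>0$. The limiting mean field is given by

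$$d\bar X=(\hat A\bar X+B\bar u)dt+(B_0\bar u+D_0)dW_0,\qquad \bar u=-\Xi\bar X-\theta,\qquad\bar X(0)=\mu .$$

The control of [1] is

$$u_i^{\rm d}=\bar u-\Theta(X_i-\bar X).$$

Its counterpart based on private noise is $u_i^\circ=\bar u-\Theta Y_i$, where

$$dY_i=(A-B\Theta)Y_i\,dt+\sigma(u_i^\circ)dW_i,\qquad Y_i(0)=X_i(0)-\mu.$$

Let $V_0=N^{-1}\sum_i\operatorname{Cov}X_i(0)$, $F=\hat A-B\Theta$ and $\Delta=\Xi-\Theta$. Solve the linear equations

$$
\begin{aligned}
\dot V&=(A-B\Theta)V+V(A-B\Theta)^T+\Omega,&V(0)&=V_0,\\
\dot Z&=FZ+ZF^T+B_0\Theta Z\Theta^TB_0^T+\Omega,&Z(0)&=V_0,\\
\dot Z^\circ&=\mathsf FZ^\circ+Z^\circ\mathsf F^T+\mathsf HZ^\circ\mathsf H^T+\mathbf 1_{2\times2}\otimes\Omega,&Z^\circ(0)&=\mathbf 1_{2\times2}\otimes V_0,
\end{aligned}
$$

where $\mathbf 1_{2\times2}$ is the all-ones matrix and

$$\Omega=\mathbb E[\sigma(\bar u)\sigma(\bar u)^T]+\sum_{k=1}^dB_k\Theta V\Theta^TB_k^T,\quad
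\mathsf F=\begin{pmatrix}\hat A&-B\Theta\\0&A-B\Theta\end{pmatrix},\quad
\mathsf H=\begin{pmatrix}0&-B_0\Theta\\0&0\end{pmatrix}.$$

Define

$$\kappa=\int_0^T\operatorname{tr}(\Delta^TR_2\Delta Z)\,dt,\qquad
\kappa^\circ=\int_0^T\operatorname{tr}\big([\Xi,-\Theta]^TR_2[\Xi,-\Theta]Z^\circ\big)dt.$$

These numbers depend on $N$ only through $V_0$. If $V_0>0$ then $Z>0$, so $\kappa>0$ unless $\Xi\equiv\Theta$.

**Theorem 2.** If $\rho_\infty>0$, then

$$J_N(u^{\rm d})-J_N^*=\kappa+O(1/N),\qquad J_N(u^\circ)-J_N^*=\kappa^\circ+O(1/N).$$

### The best decentralized cost

Let $J_N^{\rm priv}$ be the infimum of $J_N$ over controls with $u_i$ adapted to $(X_i(0),W_i,W_0)$.

An *own-state strategy* is a nonanticipative Borel rule $u_i(t)=\varphi_i(t,X_i,W_0)$ with two properties.

* Almost surely, $\int_0^T|\varphi_i(t,x,W_0)|^2dt<\infty$ for all continuous paths $x$.
* There are a finite partition $(t_j)$ of $[0,T]$ and a constant $\Lambda$ such that, if $t\in[t_j,t_{j+1})$ and $x=x'$ on $[0,t_j]$, then
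$$|\varphi_i(t,x,W_0)-\varphi_i(t,x',W_0)|\le\Lambda\sup_{s\le t}|x(s)-x'(s)|.$$

These conditions serve only to give pathwise unique strong solutions, by Lipschitz SDE theory on successive intervals. The rule, the partition and $\Lambda$ may depend arbitrarily on $i$ and $N$. The class includes $u^{\rm d}$, Lipschitz path-dependent feedback and Borel sampled-data feedback. Let $J_N^{\rm own}$ be the infimum of $J_N$ over the square-integrable controls generated in this way.

Call the model **masked** if $B_0=0$, $\operatorname{ran}G\subseteq\operatorname{ran}\sigma(u)$ for all $u$, and $\sup_u|\sigma(u)^+G|<\infty$. Here $^+$ is the Moore–Penrose inverse.

Call the model **revealing** if one of the following holds:

* (S1) $B_0\ne0$.
* (S2) There are $u_*\in\mathbb R^m$ and $p\in\mathbb R^n$ with $p^T\sigma(u_*)=0$ and $p^TGB_k\neq0$ for some $k\ge1$.
* (S3) $\sigma\equiv0$ and $G$ is invertible.

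**Theorem 3.**

(a) If $\rho_\infty>0$, then $J_N^{\rm priv}-J_N^*=\kappa^\circ+O(1/N)$.

(b) Suppose $\rho_\infty>0$, the model is masked, and $\sup_i\mathbb E|X_i(0)|^4<\infty$. Then
$$0\le J_N(u^{\rm d})-J_N^{\rm own}=O(1/N),\qquad J_N^{\rm own}-J_N^*=\kappa+O(1/N).$$

(c) If the model is revealing, then $J_N^{\rm own}=J_N^*$ for every $N$ with $\rho_N>0$.

The order $1/N$ in (a) and (b) is sharp.

Every model is masked or revealing if $n=d=1$, if $G=0$, or if $\sigma\sigma^T$ is uniformly positive definite.

In the model of [1], (S2) holds whenever $GB_1\ne0$. Indeed, if it failed, a fixed nonzero vector of $\operatorname{ran}GB_1$ would lie in $\operatorname{span}\sigma(u)$ for every $u$. The nonconstant affine map $\sigma$ would then take values in a line through $0$ without ever vanishing, which is impossible. So the $O(1)$ loss of [1] can be replaced by an arbitrarily small loss whenever $B_0\neq0$ or $GB_1\ne0$.

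## 3. Proof of Theorem 1

The following criterion is due to Sun, Li and Yong [10]. We include a proof covering several Brownian motions.

**Lemma 1.** Let $dx=(\mathbf Ax+\mathbf Bu)dt+\sum_j\mathbf C_ju\,d\beta_j$ with $x(0)=0$, where the $\beta_j$ are independent Brownian motions. Let
$$q(u)=\|x\|_{\mathbf Q}^2+\|u\|_{\mathbf R}^2+\mathbb E|x(T)|^2_{\mathbf Q_f}.$$
Then $\inf_{\|u\|=1}q(u)>0$ if and only if
$$-\dot{\mathbf P}=\mathbf A^T\mathbf P+\mathbf P\mathbf A+\mathbf Q-\mathbf P\mathbf B\,\mathbf R(\mathbf P)^{-1}\mathbf B^T\mathbf P,\qquad\mathbf P(T)=\mathbf Q_f,$$
is solvable, where $\mathbf R(\mathbf P)=\mathbf R+\sum_j\mathbf C_j^T\mathbf P\mathbf C_j$.

*Proof.* If $\mathbf P$ exists on $[t,T]$, Itô's formula shows that the cost on $[t,T]$ equals

$$\mathbb E|x(t)|^2_{\mathbf P(t)}+\mathbb E\int_t^T|u+\mathbf R(\mathbf P)^{-1}\mathbf B^T\mathbf Px|^2_{\mathbf R(\mathbf P)}ds.\tag{2}$$

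For $t=0$, Gronwall's inequality gives $\|u\|\le C\|u+\mathbf R(\mathbf P)^{-1}\mathbf B^T\mathbf Px\|$. This proves sufficiency.

Conversely, suppose $q(u)\ge\delta\|u\|^2$ with $\delta>0$. Extend controls on $[t,T]$ by zero. The cost from a point $x$ at time $t$ is then at least $\delta\|u\|^2-C|x|\|u\|-C|x|^2$, and it is at most $C|x|^2$ for $u=0$. By (2), $|\mathbf P(t)|\le C'$ wherever $\mathbf P$ exists, with $C'$ independent of $t$.

Next use the control that is zero before $t-h$, a constant $v$ on $[t-h,t]$, and optimal afterwards. By (2) its cost is $h|v|^2_{\mathbf R(\mathbf P(t))}+o(h)$. This cost is at least $\delta h|v|^2$, so $\mathbf R(\mathbf P(t))\ge\delta I$.

The same argument at $t=T$ gives $\mathbf R(\mathbf Q_f)\ge\delta I$, so a local solution exists. It stays in a compact subset of $\{\mathbf R(\mathbf P)>0\}$ and therefore extends to $[0,T]$. ∎

**A problem of fixed dimension.** Take independent Brownian motions $\beta_0\in\mathbb R$ and $\beta_1,\dots,\beta_4\in\mathbb R^d$. For controls $v=(v_1,v_2)$ adapted to them, let $y(0)=z(0)=0$ and

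$$
\begin{aligned}
dy&=(Ay+Bv_1)dt+\sqrt{1-\varepsilon}\,[\sigma_0(v_1)d\beta_1+\sigma_0(v_2)d\beta_2],\\
dz&=(\hat Az+Bv_2)dt+B_0v_2\,d\beta_0+\sqrt\varepsilon\,[\sigma_0(v_1)d\beta_3+\sigma_0(v_2)d\beta_4].
\end{aligned}
$$

Put $[y,y']=\langle y,y'\rangle_Q+\mathbb E\,y(T)^TQ_fy'(T)$, and define $[z,z']_\wedge$ in the same way with $\hat Q,\hat Q_f$. Let

$$q^\varepsilon(v)=[y,y]+[z,z]_\wedge+\|v_1\|_R^2+\|v_2\|_R^2,\qquad\rho(\varepsilon)=\inf_{\|v\|=1}q^\varepsilon(v).$$

For a symmetric matrix with diagonal blocks $P,\Pi$, the effective control weight of this problem is $\operatorname{diag}(R_1,R_2)$. The off-diagonal block of its Riccati solution satisfies a homogeneous linear equation with zero terminal value, so it vanishes. Hence its Riccati equation is exactly $(\mathrm R_\varepsilon)$.

Apply Lemma 1 to this problem and to the $N$-agent problem, with $R-\lambda I$ in place of $R$, for every $\lambda$. This gives

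$$\rho_N=\rho(1/N),\qquad\rho_\infty=\rho(0).$$

**Proof of (1).** Write $y=y^0+\sqrt{1-\varepsilon}\,y^1$ and $z=z^0+\sqrt\varepsilon\,z^1$, where $y^1,z^1$ are the responses to the two bracketed noise terms. These four processes do not depend on $\varepsilon$. For $\|v\|=1$, variation of constants and the Itô isometry give

$$|[y^0,y^1]|,\ |[z^0,z^1]_\wedge|\le Kb_0b_1,\qquad |[y^1,y^1]|,\ |[z^1,z^1]_\wedge|\le Kb_1^2 .$$

Since $1-\sqrt{1-\varepsilon}\le\varepsilon$, expanding the squares yields

$$\big|q^\varepsilon(v)-q^0(v)-2\sqrt\varepsilon\,[z^0,z^1]_\wedge\big|\le c\varepsilon .$$

Hence $\rho(\varepsilon)\ge\rho(0)-c\sqrt\varepsilon-c\varepsilon\ge\rho(0)-2c\sqrt\varepsilon$.

For the upper bound, regard $v$ as a functional of the Brownian paths. Let $v'$ be the same functional evaluated at $(\beta_0,\beta_1,\beta_2,-\beta_3,-\beta_4)$. Passing from $v$ to $v'$ preserves $\|v\|$ and $q^0(v)$, and reverses the sign of $[z^0,z^1]_\wedge$. Therefore
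$$\min\{q^\varepsilon(v),q^\varepsilon(v')\}\le q^0(v)+c\varepsilon,$$
which completes the proof of (1).

**Proof of (a)–(c).** By Lemma 1, $\rho_\infty>0$ exactly when $(\mathrm R_0)$ is solvable. As in [1], this is equivalent to asymptotic solvability: one direction is smooth dependence of ODE solutions on $\varepsilon$, and the other is the Arzelà–Ascoli theorem.

The last condition in (a) says that $\rho_N>c/N$ for some $N$. By (1), this is equivalent to $\rho_\infty>0$. Part (b) follows from (1). In (c), (1) gives a $w$ with $q_N(w)<0$, and then $J_N(sw)\to-\infty$ as $s\to\infty$.

**Sharpness.** Take $n=m=2$, $d=T=1$, $A=G=Q=B_0=0$, and

$$B=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad B_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad I-\Gamma_f=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$

with $R=\operatorname{diag}(1+\alpha,\alpha)$ and $Q_f=\operatorname{diag}(0,-1)$. Then $P\equiv Q_f$ and

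$$\Pi=\operatorname{diag}(\pi,0),\qquad\pi(t)=-\frac{1+\alpha}{\alpha+t},\qquad R_1=R_2=\operatorname{diag}(1+\alpha,\alpha+\varepsilon\pi).$$

So $(\mathrm R_\varepsilon)$ is solvable exactly when $\alpha>0$ and $\alpha^2>\varepsilon(1+\alpha)$. Thus $\rho_\infty=\alpha$ and $\rho_N=\alpha-N^{-1/2}+O(1/N)$. Since $c$ does not depend on $\alpha$, the order $\rho_\infty^{-2}$ in (b) is also optimal.

Now change the example by taking $B=0$ and $Q_f=\operatorname{diag}(0,1)$. Then $P,\Pi$ are constant and $R_1=R_2=\operatorname{diag}(1+\alpha,\alpha+\varepsilon)$. So $\rho_N=\rho_\infty+1/N$. ∎

At $\alpha=0$, the Riccati equation of the first example is solvable for no $N$, and that of the second for every $N$. Both behaviours therefore occur when $\rho_\infty=0$.

## 4. Proof of Theorem 2

Suppose $\rho_N>0$. For any control $u$ define the residuals

$$r_i=u_i-u^{(N)}+\Theta_N(X_i-X^{(N)}),\qquad r_0=\sqrt N\,(u^{(N)}+\Xi_NX^{(N)}+\theta_N).$$

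Apply Itô's formula to
$$\sum_i|X_i-X^{(N)}|^2_{P_N}+N\big(|X^{(N)}|_{\Pi_N}^2+2S_N^TX^{(N)}\big).$$
The second-order term is $\sum_i\operatorname{tr}(\sigma(u_i)^TM_N\sigma(u_i))+N|B_0u^{(N)}+D_0|^2_{\Pi_N}$. Complete the squares in $u_i-u^{(N)}$ and in $u^{(N)}$. Since a linear feedback makes all residuals vanish, we get

$$J_N(u)-J_N^*=\sum_{i=1}^N\|r_i\|^2_{R_{1,N}}+\|r_0\|^2_{R_{2,N}}.\tag{3}$$

In the rest of this section and in Section 5, $\rho_\infty>0$ and $N$ is large. Constants $C$ do not depend on $N$, $i$, $t$ or any strategy. By smooth dependence on $\varepsilon$, the functions $\Theta_N,\Xi_N,\theta_N,R_{1,N},R_{2,N}$ differ from their limits by $O(1/N)$, uniformly in time. Let $\mathcal F^0$ be the $\sigma$-field generated by the path of $W_0$.

For $u=u^{\rm d}$ or $u=u^\circ$, put

$$\xi=\sqrt N(X^{(N)}-\bar X),\qquad g=\sqrt N(u^{(N)}+\Xi X^{(N)}+\theta).$$

**The control $u^{\rm d}$.** Here $g=\Delta\xi$. With $\tilde X_i=X_i-\bar X$,

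$$
\begin{aligned}
d\tilde X_i&=[(A-B\Theta)\tilde X_i+N^{-1/2}G\xi]dt+\sigma(u_i^{\rm d})dW_i-N^{-1/2}B_0\Theta\xi\,dW_0,\\
d\xi&=F\xi\,dt-B_0\Theta\xi\,dW_0+N^{-1/2}\sum_i\sigma(u_i^{\rm d})dW_i .
\end{aligned}\tag{4}
$$

Since $N^{-1/2}\xi=\tilde X^{(N)}$, Gronwall's inequality gives $\mathbb E|\tilde X_i|^2\le C$, and then $\mathbb E|\xi|^2\le C$. The conditional means $\mathbb E[\tilde X_i\mid\mathcal F^0]$ solve a homogeneous linear system with zero initial values, so they vanish.

Put $V^N=N^{-1}\sum_i\mathbb E\tilde X_i\tilde X_i^T$ and $Z^N=\mathbb E\xi\xi^T$. By conditional centering, $N^{-1}\sum_i\mathbb E[\sigma(u_i^{\rm d})\sigma(u_i^{\rm d})^T]$ equals $\Omega$ with $V^N$ in place of $V$. By (4), $V^N$ solves the equation for $V$ with the extra forcing

$$N^{-1}(GZ^N+Z^NG^T+B_0\Theta Z^N\Theta^TB_0^T)=O(1/N).$$

So $V^N-V=O(1/N)$. The second equation of (4) then gives $Z^N-Z=O(1/N)$. Hence $\|g\|_{R_2}^2=\kappa+O(1/N)$.

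**The control $u^\circ$.** Subtracting the state equations gives $X_i-X^{(N)}=Y_i-Y^{(N)}$. The $Y_i$ are conditionally centered, and $N^{-1}\sum_i\mathbb EY_iY_i^T=V$.

The pair $(\xi,\sqrt NY^{(N)})$ solves a linear SDE with drift matrix $\mathsf F$ and common-noise matrix $\mathsf H$. Both components start at $\sqrt NY^{(N)}(0)$ and are driven by $N^{-1/2}\sum_i\sigma(u_i^\circ)dW_i$. The pair is therefore conditionally centered, with second moment $Z^\circ$. Since $g=\Xi\xi-\Theta\sqrt NY^{(N)}$, we get $\|g\|_{R_2}^2=\kappa^\circ$.

**Conclusion.** In both cases,

$$
\begin{aligned}
r_i&=(\Theta_N-\Theta)(X_i-X^{(N)}),\\
r_0&=g+(\Xi_N-\Xi)\xi+\sqrt N\,[(\Xi_N-\Xi)\bar X+\theta_N-\theta].
\end{aligned}
$$

Consequently

$$\sum_{i=1}^N\|r_i\|^2+\|r_0-g\|^2\le C/N.\tag{5}$$

The last term of $r_0$ is $\mathcal F^0$-measurable, so it is orthogonal to the first two, and its squared norm is $O(1/N)$. The middle term has norm $O(1/N)$. Thus (3) gives $J_N(u)-J_N^*=\|g\|_{R_2}^2+O(1/N)$. ∎

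## 5. Lower bounds: proof of Theorem 3(a) and (b)

Let $u$ be $u^{\rm d}$ or $u^\circ$, with $g$ and $\xi$ as above. Write any competing control process as $u+w$, and let $x_i$ be the resulting change in $X_i$. The $x_i$ solve the homogeneous system, so

$$\sqrt N\|x^{(N)}\|\le\|x\|\le C\|w\|.$$

Expand (3) about $u$. The quadratic term is $q_N(w)$, which is at least $\frac12\rho_\infty\|w\|^2$ by Theorem 1. The changes in the residuals have total norm at most $C\|w\|$. Using (5) in the linear term gives

$$J_N(u+w)-J_N(u)\ge\tfrac12\rho_\infty\|w\|^2-2|\mathcal I|-CN^{-1/2}\|w\|,\tag{6}$$

where

$$\mathcal I=\big\langle g,\sqrt N(w^{(N)}+\Xi x^{(N)})\big\rangle_{R_2}.$$

### Private noise

Take $u=u^\circ$, so that $w_i$ is adapted to $(X_i(0),W_i,W_0)$. Then $x^{(N)}=\zeta^{(N)}$, where

$$d\zeta_i=(\hat A\zeta_i+Bw_i)dt+\sigma_0(w_i)dW_i+B_0w_i\,dW_0,\qquad\zeta_i(0)=0.$$

The processes $f_i=w_i+\Xi\zeta_i$ are conditionally independent given $\mathcal F^0$, and $\|f\|\le C\|w\|$. Since $g$ is conditionally centered,

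$$|\mathcal I|=\Big|\Big\langle g,N^{-1/2}\sum_i(f_i-\mathbb E[f_i\mid\mathcal F^0])\Big\rangle_{R_2}\Big|\le CN^{-1/2}\|w\|.$$

Minimizing the right side of (6) over $\|w\|$ gives $J_N(u^\circ+w)\ge J_N(u^\circ)-C/N$. The control $u^\circ$ belongs to the class, so Theorem 2 proves (a).

### Own states

Assume the hypotheses of (b), and take $u=u^{\rm d}$. Let $\hat u=u^{\rm d}+w$ be generated by own-state strategies $\varphi_i$, with states $\hat X_i$. Let $\mathcal G_i$ be generated by the paths of $\hat X_i$ and $W_0$ on $[0,T]$. The process $\xi$ still refers to $u^{\rm d}$, so

$$\hat X^{(N)}-\bar X=N^{-1/2}\xi+x^{(N)}.$$

The Burkholder–Davis–Gundy (BDG) and Gronwall inequalities bound the fourth moments of $u_i^{\rm d}(t)$ and $u_i^\circ(t)$ uniformly. The martingale driving $\xi$ in (4) has bracket of trace $N^{-1}\sum_i\int\operatorname{tr}(\sigma\sigma^T)(u_i^{\rm d})\,dt$, which is bounded in $L^2$. Also, $\xi(0)$ is a normalized sum of independent centered variables with bounded fourth moments. Hence

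$$\mathbb E|\xi(t)|^4\le C.\tag{7}$$

The key estimate says that an agent learns little about the others' noise unless the team deviates substantially from $u^{\rm d}$. Its proof uses a localized change of measure, in the spirit of Witsenhausen's static reduction [11].

**Lemma 2.** Let $\chi$ be a random vector determined by $W_0$ and $(X_j(0),W_j)_{j\ne i}$. Suppose $\mathbb E[\chi\mid\mathcal F^0]=0$ and $\mathbb E|\chi|^4\le C$. Then for $0<\delta\le1$,

$$\mathbb E\big|\mathbb E[\chi\mid\mathcal G_i]\big|^2\le C\Big(\frac1{\delta N}+\delta\|w\|^2\Big),$$

with $C$ independent of $\delta$.

*Proof.* **Step 1: a bounded density.** Put

$$\gamma_1=N^{-1/2}\sigma(\hat u_i)^+G\xi,\qquad\gamma_2=\sigma(\hat u_i)^+Gx^{(N)},\qquad\gamma=\gamma_1+\gamma_2.$$

Since the model is masked, $\sigma(\hat u_i)\gamma=G(\hat X^{(N)}-\bar X)$. Let $\mathcal E$ be the stochastic exponential of $-\int\gamma^TdW_i$, and set

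$$\tau=T\wedge\inf\{t:|\mathcal E_t-1|=1/2\},\qquad L=\mathcal E_\tau.$$

Then $L\in[1/2,3/2]$ and $\mathbb EL=1$. Moreover $L-1=L_1+L_2$, where $L_k=-\int_0^\tau\mathcal E\gamma_k^TdW_i$. By (7), BDG and the Itô isometry,

$$\mathbb EL_1^4\le C/N^2,\qquad\mathbb EL_2^2\le C\|w\|^2/N.\tag{8}$$

On $\{\tau<T\}$, one of $|L_1|,|L_2|$ is at least $1/4$. Therefore

$$\mathbb P(\tau<T)\le C(N^{-2}+\|w\|^2/N).\tag{9}$$

**Step 2: decoupling agent $i$.** Let $d\mathbb P'=L\,d\mathbb P$ and $W'=W_i+\int_0^{\cdot\wedge\tau}\gamma\,dt$. By Girsanov's theorem, the initial states and Brownian motions, with $W'$ replacing $W_i$, have their original joint law under $\mathbb P'$. Let $X'$ be the strong solution of

$$dX'=[AX'+B\varphi_i(t,X',W_0)+G\bar X]dt+\sigma(\varphi_i(t,X',W_0))dW'+D_0dW_0,$$

with $X'(0)=X_i(0)$. Up to time $\tau$, the process $\hat X_i$ solves the same equation. By pathwise uniqueness, $X'=\hat X_i$ on $[0,\tau]$.

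The path $X'$ is a function of $(X_i(0),W',W_0)$. Under $\mathbb P'$ it is therefore conditionally independent of $(X_j(0),W_j)_{j\neq i}$ given $\mathcal F^0$.

**Step 3: truncation.** Let $a=\sqrt{\delta N}$ and

$$\chi_a=\chi1_{\{|\chi|\le a\}}-\mathbb E[\chi1_{\{|\chi|\le a\}}\mid\mathcal F^0].$$

Then $|\chi_a|\le2a$, $\mathbb E|\chi_a|^4\le C$ and $\mathbb E|\chi-\chi_a|^2\le C/a^2$.

Write $H=\mathbb E[\chi_a\mid\mathcal G_i]=\psi(\hat X_i,W_0)$, with $\psi$ Borel and $|\psi|\le2a$. Put $H'=\psi(X',W_0)$. Step 2 gives $\mathbb E[L\chi_a^TH']=0$, and $H=H'$ on $\{\tau=T\}$. Hence

$$
\begin{aligned}
\mathbb E|H|^2=\mathbb E[\chi_a^TH]&=\mathbb E[L\chi_a^T(H-H')]+\mathbb E[(1-L)\chi_a^TH]\\
&\le12a^2\,\mathbb P(\tau<T)+\tfrac12\mathbb E|(1-L)\chi_a|^2+\tfrac12\mathbb E|H|^2 .
\end{aligned}
$$

Also,
$$\mathbb E|(1-L)\chi_a|^2\le2(\mathbb EL_1^4\,\mathbb E|\chi_a|^4)^{1/2}+8a^2\,\mathbb EL_2^2.$$
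By (8) and (9), $\mathbb E|H|^2\le C(1/N+\delta\|w\|^2)$. Adding the truncation error $C/(\delta N)$ proves the lemma. ∎

**Estimate of $\mathcal I$.** The process

$$v_i:=w_i+\Theta x_i=\hat u_i-\bar u+\Theta(\hat X_i-\bar X)$$

is $\mathcal G_i$-measurable. We have $w^{(N)}+\Xi x^{(N)}=v^{(N)}+\Delta x^{(N)}$ and, since $B_0=0$,

$$dx^{(N)}=(Fx^{(N)}+Bv^{(N)})dt+N^{-1}\sum_i\sigma_0(w_i)dW_i.$$

Let $\Phi$ be the transition matrix of $F$, and set

$$f_i(t)=v_i(t)+\Delta(t)\int_0^t\Phi(t,s)Bv_i(s)\,ds.$$

Each $f_i$ is $\mathcal G_i$-measurable, and $\|f\|\le C\|w\|$. By the Itô isometry,

$$\Big\|\sqrt N(w^{(N)}+\Xi x^{(N)})-N^{-1/2}\sum_if_i\Big\|\le CN^{-1/2}\|w\|.\tag{10}$$

Next define $d\eta_j=F\eta_jdt+\sigma(u_j^\circ)dW_j$ with $\eta_j(0)=Y_j(0)$. Each $\eta_j$ is a conditionally centered function of $(X_j(0),W_j,W_0)$.

By (4), $\tilde X_j-Y_j$ solves a linear SDE with zero initial value and forcing $N^{-1/2}G\xi\,dt$. Thus $\|u_j^{\rm d}-u_j^\circ\|^2\le C/N$. The Itô isometry now gives

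$$\Big\|\xi-N^{-1/2}\sum_j\eta_j\Big\|\le CN^{-1/2}.\tag{11}$$

Put $\chi_i=N^{-1/2}\sum_{j\ne i}\eta_j$. The argument for (7) gives $\mathbb E|\chi_i(t)|^4\le C$. Insert (10) and (11) into $\mathcal I$, recalling that $g=\Delta\xi$:

$$\mathcal I=N^{-1}\sum_i\langle\Delta\eta_i,f_i\rangle_{R_2}+N^{-1/2}\sum_i\big\langle\Delta\,\mathbb E[\chi_i\mid\mathcal G_i],f_i\big\rangle_{R_2}+O(N^{-1/2}\|w\|).$$

By Cauchy–Schwarz, the first term is $O(N^{-1/2}\|w\|)$, and the second is bounded by $C\|w\|\max_i\|\mathbb E[\chi_i\mid\mathcal G_i]\|$. Lemma 2, applied at each time, yields

$$|\mathcal I|\le C(\delta N)^{-1/2}\|w\|+C\sqrt\delta\,\|w\|^2.$$

Fix $\delta$ with $2C\sqrt\delta\le\rho_\infty/4$. Then (6) gives

$$J_N(\hat u)-J_N(u^{\rm d})\ge\tfrac14\rho_\infty\|w\|^2-CN^{-1/2}\|w\|\ge-C'/N .$$

Since $u^{\rm d}$ is itself an own-state strategy, Theorem 2 proves (b). ∎

**Sharpness.** Take a scalar model without noise, with $A=G=Q=\mu=0$, $T=B=R=Q_f=\Gamma_f=1$ and unit initial variances. It is masked. Here $\Theta=1/(2-t)$, $\Xi=0$ and $\kappa=\kappa^\circ=1/4$.

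The controls $u_i=-kX_i(0)$ belong to both classes and cost $Nk^2+(N-1)(1-k)^2$. Both $u^{\rm d}$ and $u^\circ$ correspond to $k=1/2$. The choice $k=(N-1)/(2N-1)$ is cheaper by $1/(8N-4)$. So the order $1/N$ cannot be improved.

## 6. Removing the loss: proof of Theorem 3(c)

The idea of transmitting information through controls at negligible cost goes back to Bismut [12] and Sandell and Athans [13]. Here the controls are not shared, so the message is carried by quadratic variations.

Fix $N$ with $\rho_N>0$.

**Lemma 3.** In a revealing model, on any interval $[s,s+\ell)$ there are own-state rules after which every agent knows $X^{(N)}(s)$ exactly. The controls used are bounded independently of $s$ and $\ell$.

*Proof.* Under (S1) or (S2), divide the interval into $Nn$ slots, indexed by $(j,k)$. In slot $(j,k)$, agent $j$ transmits the $k$th coordinate $z$ of $X_j(s)$.

*Case (S1).* Choose $e$ with $B_0e\ne0$. Agent $j$ uses the control $(\arctan z)e$, and the others use $0$. On the slot, the covariation of each $X_i$ with $W_0$ grows at the constant rate
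$$D_0+N^{-1}(\arctan z)B_0e.$$
This determines $z$.

In the other two cases we may assume $B_0=0$.

*Case (S2).* Choose $e$ with $p^TG\sigma_0(e)\neq0$. The quadratic polynomial $a\mapsto|p^TG\sigma(ae)|^2$ is strictly increasing on some bounded interval. Let $\iota$ be a continuous injection of $\mathbb R$ into that interval. Agent $j$ uses $\iota(z)e$, and the others use $u_*$.

For $i\ne j$, the process $p^T(X_i-D_0W_0)$ is $C^1$ on the slot, with derivative $p^T(AX_i+Bu_*+GX^{(N)})$. So agent $i$ recovers the path of $p^TGX^{(N)}$. The quadratic variation of that path grows at the rate

$$(p^TGD_0)^2+N^{-2}\big[(N-1)|p^TG\sigma(u_*)|^2+|p^TG\sigma(\iota(z)e)|^2\big],$$

which determines $z$.

*Case (S3).* All agents use $0$. The right derivative of $X_i-D_0W_0$ at $s$ is $AX_i(s)+GX^{(N)}(s)$, and $G$ is invertible.

On each slot the diffusion coefficients are constant in time, so the variations above are almost sure limits of dyadic sums. Each decoder is thus a Borel function of the agent's observations. We set it to zero on paths where it is undefined. ∎

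Now take a uniform grid $t_j=jh$ of $[0,T]$ with $h<1$. On $[t_j,t_j+h^2)$ apply Lemma 3. On $[t_j+h^2,t_{j+1})$ use

$$u_i(t)=-\Theta_N\big(X_i(t)-X^{(N)}(t_j)\big)-\Xi_NX^{(N)}(t_j)-\theta_N .$$

With $X^{(N)}(t_j)$ replaced by its decoded value, this is an own-state strategy.

On $[t_j,t_{j+1})$ we have $|u(t)|\le C_N(1+|X(t)|+|X(t_j)|)$, with $C_N$ independent of $h$. Gronwall's inequality gives
$$\mathbb E|X(t)|^2\le C_N,\qquad\mathbb E|X(t)-X(t_j)|^2\le C_Nh.$$

The transmission intervals have total length $Th$, and the residuals have bounded second moments there. Outside these intervals, $r_i=0$ for $i\ge1$, and

$$r_0=\sqrt N(\Xi_N-\Theta_N)\big(X^{(N)}(t)-X^{(N)}(t_j)\big).$$

By (3), $0\le J_N(u)-J_N^*\le C_Nh$. Letting $h\to0$ proves (c). ∎

**Scope.** Part (c) uses exact continuous-time observation and does not assert that the infimum is attained. Some multidimensional models with $B_0=0$ and degenerate noise are neither masked nor revealing. Theorems 1, 2 and 3(a) apply to them, but $J_N^{\rm own}$ is not determined here.
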